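\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\num}{\textit{num}}
\newcommand{\Rec}{\textit{Rec}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Optimal Linear-Time Compression of Embedded Graphs\\ without Separator Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu proved that the graphs of any subgraph-closed class with $2^{O(n)}$
members on $n$ nodes can be encoded and decoded in linear time, using
an information-theoretically optimal number of bits up to lower-order
terms, provided that each input comes with an embedding of genus
$o(n/\log^2 n)$. His proof combines a planarizer, a linear-time
separator decomposition, a triangulation, and two nested separations.
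We give a short proof that uses none of these. It partitions the edges
of the input once, by merging stars in the medial graph, and the only
outside fact that it needs is the edge bound given by Euler's formula.
The same proof allows genus $o(n/\log n)$.
\end{abstract}

\section{Introduction}

An unlabeled graph from a sparse class can often be stored in a
constant number of bits per node. We are concerned with reaching the
best constant in linear time. For a class $\G$ of graphs, write
$\num(\G,n)$ for the number of its $n$-node members up to isomorphism.
Logarithms are binary. A \emph{compression scheme} for $\G$ is an
encoder, which turns each $G\in\G$ into a binary string, together with a
decoder, which turns that string into a copy of $G$. Following
Lu~\cite{Lu14}, we call the scheme \emph{optimal} if it meets three
conditions on $n$-node inputs.
\begin{enumerate}[\em {Condition}~C1:]
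\item Encoding takes $O(n)$ time.
\item Decoding takes $O(n)$ time.\footnote{The definition
  in~\cite{Lu14} asks for decoding time linear in the length of the
  code, and the proof there establishes $O(n)$ time. Let
  $\gamma=\limsup_n\frac1n\log\num(\G,n)$. If $\gamma>0$, the first form
  follows from the second: pad the code to at least
  $\lfloor\gamma' n\rfloor$ bits for a fixed rational
  $\gamma'\in(0,\gamma]$. This preserves Condition~C3, in which
  necessarily $\beta\ge\gamma$. If $\gamma=0$, then Condition~C3 forces
  $o(n)$ bits, so only the second form is possible for a decoder that
  writes out $n$ nodes.}
\item Whenever a constant $\beta>0$ satisfies
  $\log\num(\G,n)\le\beta n+o(n)$, the code has at most $\beta n+o(n)$
  bits.
\end{enumerate}
As in~\cite{Lu14}, \emph{hereditary} means that every subgraph of a
member is a member. We prove the following.

\begin{theorem}\label{thm:main}
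Let $\G$ be a hereditary class with $\log\num(\G,n)=O(n)$. If every
$n$-node input is supplied with an embedding of genus $o(n/\log n)$,
then $\G$ has an optimal compression scheme.
\end{theorem}

\noindent
The main theorem of Lu~\cite[Theorem~1.1]{Lu14} is the same statement
for genus $o(n/\log^2 n)$. Like his, our proof covers classes of
abstract graphs, such as planar graphs, and classes whose members
include an embedding, edge directions, or colors, such as directed
plane graphs. If the genus is bounded by a constant, then the embedding
need not be supplied, since Mohar's algorithm~\cite{Mohar99} finds one
in linear time.

\paragraph{Technical overview}
We number the edges of $G$ and cut the resulting list into
\emph{pieces} of $\ell\approx\sqrt{\log n}$ edges. Each piece belongs
to $\G$ and is small enough to be named by its position in a
dictionary. To reassemble $G$, we record the \emph{corners}, that is,
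pairs of consecutive edges around a node, whose two edges fall in
different pieces. This one list bounds the number of duplicated nodes,
tells the decoder which nodes to identify, and restores the embedding.

The corners are the edges of the medial graph of $G$, which is
$4$-regular and lies on the same surface. Hence nodes of high degree
need no special treatment, and the whole task is to find a good
numbering of a bounded-degree graph. Repeated merging of stars gives a
numbering with only $O(n/\log^2\ell)$ recorded corners. Chopping a
spanning forest makes them cost $O(\log\ell)$ bits each, plus $o(n)$
bits in all.

In comparison, the proof in~\cite{Lu14} triangulates the input, applies
the planarizer of Djidjev and Venkatesan~\cite{DV95} and the separator
decomposition of Goodrich~\cite{Goodrich95}, regroups the resulting
components around high-level boundary nodes, and recovers the graph
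through two nested levels of labeled subgraphs. The proof below has one
level of pieces and no recursion. Lemma~\ref{lem:euler}, which is
Euler's bound, is the only result that it quotes.

\paragraph{Related work}
Optimal codes built from tiny subgraphs and a table go back to He, Kao,
and Lu~\cite{HKL00}. They were developed for planar maps by Castelli
Aleardi, Devillers, and Schaeffer~\cite{CDS08} and for separable graphs
by Blelloch and Farzan~\cite{BF10}. Linear-time constructions for
planar graphs that also support queries appear
in~\cite{HKM22,Meintrup26}. Blandford, Blelloch, and Kash~\cite{BBK03}
compress a separable graph by renumbering its nodes so that most edges
are short, and our Lemma~\ref{lem:numbering} is in that spirit. The
closest successor of~\cite{Lu14} is Lu's scheme~\cite{Lu23} for graphs
that exclude a fixed clique minor. It needs no embedding and supports
queries, but it relies on the separator algorithm of Reed and
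Wood~\cite{RW09}, and its hypothesis does not cover all the classes of
growing genus in Theorem~\ref{thm:main}. We take from~\cite{Lu23} the
idea of listing only the pieces that occur, so that no membership test
for $\G$ is needed.

Star merging is due to Czygrinow, Ha\'n\'ckowiak, and
Wawrzyniak~\cite{CHW08}. Levi and Ron~\cite{LR13} keep its clusters
small by splitting them with a separator theorem. Chang~\cite{Chang23}
observed that one may refuse to merge clusters that share few edges,
and used this to control conductance. Lemma~\ref{lem:cluster} uses that
rule to control size, and adapts the method to growing genus and
sequential linear time. Embedded graphs can also be partitioned in
linear time by the topological method of Aleksandrov and
Djidjev~\cite{AD96}, which we do not need. The medial graph is
classical, as is the chopping of a tree into connected parts (see,
e.g., Frederickson~\cite{Frederickson85}). What we contribute is the
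reduction of Lu's theorem to a numbering of the medial graph, and the
resulting elementary proof.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:number}
computes the numbering. Section~\ref{sec:scheme} derives the
compression scheme from it, and Section~\ref{sec:conclude} states what
remains open.

\section{Preliminaries}\label{sec:prelim}

We work on a RAM with $\Theta(\log n)$-bit words. Throughout, $G$ is
the input graph, with $n$ nodes and $m$ edges, embedded on an
orientable surface of genus at most $g=g(n)=o(n/\log n)$. We put
\[
\ell=\max\bigl\{4,\lceil\sqrt{\log n}\,\rceil\bigr\},
\qquad\text{so that}\qquad g=o(n/\ell^2).
\]

\subsection{Embeddings and the medial graph}

Each edge consists of two \emph{darts}, one at each of its end nodes.
The embedding is given by its clockwise orders: $\sigma(d)$ is the dart
that follows dart $d$ around its node. We call $\G$ an \emph{embedded
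class} if $\sigma$ is part of the object to be recovered. Nodes and
darts may also carry \emph{marks} from a fixed finite set, which
express colors and directions. Subgraphs inherit whatever structure the
members of $\G$ have, and isomorphisms must preserve it.

Contracting connected node sets and deleting nodes or edges preserve
embeddability on a surface. The usual edge bound for simple graphs
therefore takes the following form.

\begin{lemma}[Euler's bound; see, e.g.,~\cite{MT01}]\label{lem:euler}
Among any $v$ disjoint connected node sets of a multigraph embedded on
an orientable surface of genus at most $g$, at most $3v+6g$ pairs are
adjacent.
\end{lemma}

\noindent
As in~\cite{Lu14}, $G$ is simple, so $m=O(n)$. We use simplicity for
nothing else; in particular, two opposite arcs may be drawn as parallel
edges.

The \emph{medial graph} $M$ has one \emph{vertex} for each edge of $G$.
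For each dart $d$, it has one \emph{link} joining the edge of $d$ to
the edge of $\sigma(d)$. Loops and parallel links may occur. Thus $M$
has $m$ vertices and $2m$ links, is $4$-regular, and can be built in
$O(n)$ time. It embeds on the same surface as $G$: put each vertex at
the midpoint of its edge, and draw the link of $d$ alongside $d$ and
$\sigma(d)$, through the corner between them.

\subsection{Precomputation table}

Consider a graph with at most $\ell$ edges and no isolated nodes, whose
nodes and darts are each numbered consecutively from $0$. Its
\emph{description} lists, for each dart in turn, its node, the other
dart of its edge, the marks of the dart and the node, and, if $\G$ is
an embedded class, the next dart around the node. This takes
$O(\ell\log\ell)=o(\log n)$ bits. The \emph{canonical description} is
the lexicographically least description over all numberings. Two such
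graphs are isomorphic exactly when their canonical descriptions agree.

\begin{lemma}\label{lem:table}
After $n^{o(1)}$ preprocessing time, any description can be converted
in $O(\ell)$ time to the canonical one, together with a renumbering
that produces it.
\end{lemma}

\begin{proof}
There are $2^{O(\ell\log\ell)}=n^{o(1)}$ descriptions, each with at
most $((2\ell)!)^2=n^{o(1)}$ renumberings. Try them all, and store the
answers in an array indexed by descriptions.
\end{proof}

\section{Clustering and numbering}\label{sec:number}

The compression scheme needs only the following fact about $M$.

\begin{lemma}\label{lem:numbering}
In $O(n)$ time, the vertices of $M$ can be numbered $0,\ldots,m-1$ with
the following properties.
\begin{enumerate}[\em Property~N1:]
\item Only $O(n/\log^2\ell)$ links $(x,y)$ have
  $\lfloor x/\ell\rfloor\ne\lfloor y/\ell\rfloor$.
\item As $(x,y)$ ranges over all links, the pair
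  $(\lfloor x/\ell^4\rfloor,\lfloor y/\ell^4\rfloor)$ takes only
  $O(n/\ell^3+g)$ values.
\end{enumerate}
\end{lemma}

We first split $M$ into connected parts much smaller than $\ell$. Let
\[
t=\lceil16\log\log\ell\rceil\qquad\text{and}\qquad s=2^{t(t+3)}.
\]
Then $s=2^{O((\log\log\ell)^2)}=\ell^{o(1)}$. Since $(11/12)^8<1/2$, we
also have $(11/12)^t\le1/\log^2\ell$.

\begin{lemma}\label{lem:cluster}
In $O(n)$ time, the vertices of $M$ can be partitioned into connected
\emph{clusters} of at most $s$ vertices each, so that only
$O(n/\log^2\ell)$ links join different clusters.
\end{lemma}

\begin{proof}
Start with singleton clusters. A link is \emph{live} if it joins
different clusters and has not been discarded. A \emph{bundle} is the
set of all live links between two clusters, if that set is nonempty.
Perform $t$ rounds of the following steps. All bundles are undirected
at the start of a round.
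\begin{enumerate}[\em Step~1:]
\item While some cluster meets at least one and at most six undirected
  bundles, direct these bundles away from it. Then discard the links of
  all bundles that are still undirected.
\item Discard the links of each bundle that has fewer than $|A|/2^t$
  links, where $A$ is the cluster that it leaves.
\item Split the remaining bundles into twelve sets, each forming
  disjoint stars directed toward their centers. Choose the set with the
  most links, and merge each of its stars into one cluster.
\end{enumerate}
To carry out Step~3, note that Step~1 treats each cluster at most once,
and directs bundles only toward clusters that it has not yet treated.
So there is no directed cycle, and at most six bundles leave each
cluster. Let each cluster give its outgoing bundles distinct numbers
from $\{1,\ldots,6\}$. The bundles with a given number form a forest
directed toward its roots. Splitting them by the parity of the depth of
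their tails gives two sets of disjoint stars.

\emph{Cluster sizes.} Clusters clearly remain connected. At most $4|B|$
links meet the center $B$ of a star, and by Step~2 each leaf $A$
accounts for at least $|A|/2^t$ of them. The merged cluster thus has at
most $(1+4\cdot2^t)|B|\le2^{t+3}|B|$ vertices. Hence no cluster exceeds
$s$ vertices during the $t$ rounds.

\emph{Links between clusters.} Suppose that $v$ clusters meet
undirected bundles when the loop of Step~1 stops. Each of them meets at
least seven, so Lemma~\ref{lem:euler} gives $7v/2\le3v+6g$, that is,
$v\le12g$. These clusters have at most $12gs$ vertices, so Step~1
discards at most $24gs$ links. Step~2 discards at most
$\sum_A6|A|/2^t=6m/2^t$ links. Step~3 puts at least a twelfth of the
remaining live links inside clusters, so each round multiplies the
number of live links by at most $11/12$. A link that finally joins
different clusters is either live or discarded. The number of such
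links is therefore at most
\[
2m\left(\frac{11}{12}\right)^t+\frac{6tm}{2^t}+24tgs
=O\!\left(\frac{n}{\log^2\ell}\right),
\]
where we used $t/2^t=O((11/12)^t)$, $ts=\ell^{o(1)}$, and
$g=o(n/\ell^2)$.

\emph{Running time.} A round that starts with $w$ live links involves
only the at most $2w$ clusters that meet them, and we keep these
clusters consecutively numbered. Form the bundles by radix sort, run
Step~1 with a queue, and merge clusters by concatenating their vertex
lists and adding their sizes. Then update the live links and renumber
the clusters that still meet one. All of this takes $O(w+1)$ time.
Since $w$ decreases geometrically, the total is $O(m+t)=O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbering}]
Take the clusters of Lemma~\ref{lem:cluster}. Their adjacency graph has
maximum degree at most $4s$. Choose a rooted spanning tree of each of
its components. Visit the clusters in postorder, and cut a non-root
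cluster from its parent if its current subtree has at least $\ell^3$
clusters. The union of the clusters in each resulting tree is a
connected set of $M$, which we call a \emph{group}. Number the vertices
of $M$ so that every group and every cluster is an interval. This takes
$O(n)$ time.

A link $(x,y)$ with $\lfloor x/\ell\rfloor\ne\lfloor y/\ell\rfloor$
either joins different clusters or lies within a cluster that contains
both $k\ell-1$ and $k\ell$ for some $k$. There are at most $m/\ell$
such clusters, with at most $2s$ links inside each. Since
$s/\ell=O(1/\log^2\ell)$, Property~N1 follows from
Lemma~\ref{lem:cluster}.

In the tree of a group, the top cluster has at most $4s$ children, and
the subtree of each child has fewer than $\ell^3$ clusters. So a group
has at most $4s^2\ell^3$ vertices, which is at most $\ell^4$ for large
$n$. Thus $\lfloor x/\ell^4\rfloor$ takes at most two values on a
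group, and they are consecutive. The links inside groups therefore
contribute at most $3\lceil m/\ell^4\rceil$ values to Property~N2, and
each adjacent pair of groups contributes at most eight. A group that is
adjacent to another group is not a whole component of $M$, so it
contains an end of a cut tree edge. There are at most $m/\ell^3$ cuts,
and hence at most $2m/\ell^3$ such groups. By Lemma~\ref{lem:euler},
they form at most $6m/\ell^3+6g$ adjacent pairs. This gives
Property~N2.
\end{proof}

\section{The compression scheme}\label{sec:scheme}

Lemma~\ref{lem:numbering} numbers the edges of $G$. Let
$p=\lceil m/\ell\rceil$. For $0\le i<p$, the \emph{piece} $H_i$
consists of the edges $x$ with $\lfloor x/\ell\rfloor=i$ and their end
nodes. Let $n_i\le2\ell$ be its number of nodes. One pass around every
node of $G$ produces all the pieces, with their inherited clockwise
orders, in $O(n)$ time.

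\subsection{Recovery string}

\begin{lemma}\label{lem:recovery}
The pieces satisfy the following statements.
\begin{enumerate}
\item $\sum_i n_i\le n+O(n/\log^2\ell)$.
\item Suppose that the darts of each piece are numbered consecutively
  from $0$, in any order. In $O(n)$ time, one can compute a string
  $\Rec$ of $O(n/\log\ell+g\log n)$ bits such that $G$ can be rebuilt in
  $O(n)$ time from $\Rec$ and the descriptions of
  $H_0,\ldots,H_{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a dart $d$ \emph{open} if $d$ and $\sigma(d)$ lie in different
pieces. By Property~N1, there are $O(n/\log^2\ell)$ open darts. A node
that lies in $k\ge2$ pieces has at least $k$ open darts, because a full
turn around the node leaves each of these pieces at least once.
Statement~1 follows.

Give dart number $a$ of $H_i$ the \emph{address} $2\ell i+a$. If this
dart belongs to edge $x$, then dividing its address by $2\ell^4$ gives
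the quotient $\lfloor i/\ell^3\rfloor=\lfloor x/\ell^4\rfloor$. The
string $\Rec$ lists the addresses of $d$ and $\sigma(d)$ for every open
dart $d$, as follows. Radix sort these address pairs by their pairs of
quotients. Write each pair of quotients that occurs just once, with its
multiplicity, in $O(\log n)$ bits. After it, write the corresponding
pairs of remainders, in $O(\log\ell)$ bits each. Finally, write the
number of isolated nodes of $G$ with each mark. By Property~N2 and
$\log n\le\ell^2$, the length is
\[
O\!\left(\Bigl(\frac{n}{\ell^3}+g\Bigr)\log n
+\frac{n}{\log^2\ell}\cdot\log\ell\right)
=O\!\left(\frac{n}{\log\ell}+g\log n\right).
\]

To rebuild $G$, take the disjoint union of the pieces and identify the
node of $d$ with the node of $\sigma(d)$ for every listed pair. This is
a computation of connected components, so it takes $O(n)$ time. Only
copies of the same node of $G$ are identified. All copies of a node are
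identified, because any two consecutive darts around it either lie at
the same copy or form a listed pair. Adding the isolated nodes gives
$G$ with its marks. For an embedded class we also recover $\sigma$. If
$d$ is open, then $\sigma(d)$ is listed. Otherwise $\sigma(d)$ lies in
the piece of $d$, and so it is the dart that follows $d$ in that piece.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The encoder has four steps.
\begin{enumerate}[\em E1:]
\item Build $M$, number it by Lemma~\ref{lem:numbering}, and form the
  pieces.
\item Renumber each piece canonically by Lemma~\ref{lem:table}. For
  $1\le v\le2\ell$, let the \emph{dictionary} $D_v$ list the distinct
  canonical descriptions of the $v$-node pieces.
\item Compute $\Rec$ for these numberings by Lemma~\ref{lem:recovery}.
\item Output $n$ and the dictionaries. Then, for each piece $H_i$ in
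  turn, output $n_i$ in $O(\log\ell)$ bits and the position of its
  description in $D_{n_i}$ in $\lceil\log|D_{n_i}|\rceil$ bits. Finish
  with $\Rec$.
\end{enumerate}
The number $n$ is written in a self-delimiting form, and each list is
preceded by its length, so the output can be parsed from left to right.
Positions in the dictionaries are kept in an array indexed by
descriptions. Each step thus takes $O(n)$ time, which is Condition~C1.

The decoder has two steps.
\begin{enumerate}[\em D1:]
\item Read the dictionaries and look up the description of each piece.
\item Rebuild $G$ from these descriptions and $\Rec$ by
  Lemma~\ref{lem:recovery}.
\end{enumerate}
Both take $O(n)$ time, which is Condition~C2.

It remains to count bits. The dictionaries take $n^{o(1)}$ bits. The
numbers $n_i$ and the rounding of the logarithms take
$O(p\log\ell)=O(n/\log\ell)$ bits. Since $\G$ is hereditary, the
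entries of $D_v$ describe pairwise non-isomorphic $v$-node members of
$\G$, so $|D_v|\le\num(\G,v)$. With Lemma~\ref{lem:recovery}(2), the
length of the code is at most
\begin{equation}\label{eq:length}
\sum_{i=0}^{p-1}\log\num(\G,n_i)
+O\!\left(\frac{n}{\log\log n}+g\log n\right),
\end{equation}
and the second term is $o(n)$. Suppose that
$\log\num(\G,n)\le\beta n+o(n)$, and fix $\delta>0$. There is a
constant $K$ such that $\log\num(\G,v)\le(\beta+\delta)v+K$ for all
$v\ge1$. By Lemma~\ref{lem:recovery}(1) and $p=o(n)$, the sum
in~\eqref{eq:length} is at most
\[
(\beta+\delta)\sum_{i=0}^{p-1}n_i+Kp\le(\beta+\delta)n+o(n).
\]
The code does not depend on $\delta$, which was arbitrary. Its length
is therefore at most $\beta n+o(n)$, which is Condition~C3.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The algorithms above know only which kind of structure they must
recover. They use neither $\beta$, nor $g$, nor a test for membership
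in $\G$. They are lossless for every $n$, although the estimate
$s=\ell^{o(1)}$, and with it the bound on the length, takes effect only
for extremely large $n$. We have not treated the non-hereditary classes
of~\cite[Theorem~1.2]{Lu14}, nor the queries of~\cite{Lu23}.

Two questions seem natural. Can star merging also replace the separator
algorithm in the embedding-free scheme of~\cite{Lu23}? The obstacle is
that we use the embedding to reduce the degree to four. And does
Theorem~\ref{thm:main} hold for genus beyond $o(n/\log n)$, where the
term $g\log n$ in~\eqref{eq:length} is no longer negligible?

\end{document}
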